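# Force Area and the Least Dissipation of Transport in Overdamped Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aghion and Das recently bounded the entropy production of overdamped dynamics by the mismatch in magnitude between the external and information-theoretic forces. Their bound is saturated only at stall, while the known floor at finite drift, the Jensen bound, does not depend on how the drift is generated. Here, we show that a potential can transport a particle only if the two forces span a minimum area. In a periodic landscape this area is set by the width of the Brillouin zone. The resulting bound on entropy production contains both earlier bounds and can exceed them by an arbitrarily large factor. It is optimal for all parameters on a ring, and below an explicit modulation threshold on every lattice. On the ring we determine the full set of attainable values of force, drift and dissipation. This gives the exact speed limit of a ratchet, and its least dissipation at a prescribed current and force. In a planar domain of any shape, each pumped revolution requires a time-integrated mean-square force of at least $4\pi\gamma k_BT$, where $\gamma$ is the friction coefficient. This constant is also optimal.

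## I. Introduction

Directed motion at the microscale is often produced by a potential that changes in time. Flashing ratchets, traveling optical lattices and stochastic pumps all work this way. A basic question is how much dissipation, and how much force, a given current requires.

Aghion and Das [1] approached irreversibility through two forces: the external force, and the information-theoretic force generated by gradients of the probability density. They showed that the entropy production rate is at least the squared difference of the two root-mean-square magnitudes. Equality requires perfect anti-alignment, which stops all transport. In a sequel [2], they posed the problem of minimizing entropy production at a fixed current and treated it numerically within two families of models. The analytical floor available there is the Jensen bound [3,4], the dissipation of uniform dragging.

These bounds hold for arbitrary force fields, so they cannot detect that a force derives from a potential. Yet this matters, because a periodic potential exerts no mean force on a uniform density. Busiello, Jarzynski and Raz [5] showed that pumping around a ring dissipates more than the equivalent steady drive, and that the excess can be made arbitrarily small. This leaves open what a small excess costs, and how large the excess must be when forces are limited.

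Here, we answer these questions by bounding the area that the two forces span. The bound holds at every instant, for any protocol, arbitrarily far from equilibrium. We also construct the protocols that attain it.

The paper is organized as follows. Section II introduces the force area and states the main bound. Section III solves the optimization problem on a ring. Section IV treats lattices, free space and planar domains with obstacles. Section V compares the results with earlier work, and Sec. VI concludes. All proofs are in the appendices.

## II. Force area and entropy production

We consider the overdamped dynamics in $d\ge1$ dimensions

$$\gamma\dot x=F_{\rm ext}(x,t)+\sqrt{2\gamma k_BT}\,\xi(t),\qquad F_{\rm ext}=f-\nabla U(x,t),\tag{1}$$

where $\xi$ is unit white noise and $f$ is a uniform bias. Until Sec. IV B, the potential $U$ has the periodicity of a lattice, and $\rho(x,t)$ is the density folded into one cell. For $d=1$ the cell is a ring of length $L$, and Eq. (1) covers every force field on it. We take $\rho>0$, with $\rho$ and $U$ continuously differentiable in $x$. Unless units are restored, $k_B=T=\gamma=1$.

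Following Ref. [1], let $F_{\rm info}=-\nabla\ln\rho$ and $F_{\rm net}=F_{\rm ext}+F_{\rm info}$. The probability current is $J=\rho F_{\rm net}$, and $\partial_t\rho=-\nabla\cdot J$. The entropy production rate, the rate of change of the system entropy, and the drift velocity are [6]

$$\dot S_i=\langle|F_{\rm net}|^2\rangle,\qquad \dot S=\langle F_{\rm net}\cdot F_{\rm info}\rangle,\qquad v=\langle F_{\rm net}\rangle,\tag{2}$$

where brackets denote averages over $\rho$. We write

$$a^2=\langle|F_{\rm ext}|^2\rangle,\qquad b^2=\langle|F_{\rm info}|^2\rangle,\qquad r=\frac{\langle F_{\rm ext}\cdot F_{\rm info}\rangle}{ab}.$$

Thus $b^2$ is the Fisher information of the density, which we assume to be nonzero. The bound of Ref. [1] is

$$\dot S_i=a^2+b^2+2abr\ \ge\ (a-b)^2.\tag{3}$$

We define the *force area* as the area of the parallelogram spanned by the two force fields,

$$\mathcal A=ab\sqrt{1-r^2}.\tag{4}$$

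Adding one side of a parallelogram to the other does not change its area. Therefore

$$\mathcal A^2=b^2\dot S_i-\dot S^2=a^2\dot S_i-\dot Q^2,\tag{5}$$

where $\dot Q=\dot S_i-\dot S$ is the heat flow to the bath. Equation (3) uses only $\mathcal A\ge0$, and any positive lower bound on $\mathcal A$ improves it. Equation (5) also shows that a state with $r=-1$ and $\dot S_i>0$ has $\dot S\neq0$, so it cannot be stationary.

### A. A sharp geometric bound at finite transport

Let $G$ run over the reciprocal lattice, and let $k$ be the smallest nonzero $|G|$. The first Brillouin zone is $\mathcal B=\{q:\ 2q\cdot G\le|G|^2\text{ for all }G\}$. It contains the ball of radius $k/2$, so

$$w(u)\equiv2\max_{q\in\mathcal B}\,q\cdot u\ \ge\ k|u|.\tag{6}$$

The quantity $w(u)/|u|$ is the width of the zone in the direction of $u$. On a ring, $k=2\pi/L$ and $w(u)=k|u|$.

Let $u=v-f$ be the part of the drift that is due to the potential. Our main result, proved in Appendix A, is that at every instant

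$$\boxed{\ \mathcal A^2\ \ge\ \mathcal A_0^2\equiv b^2|v|^2+\big[w(u)^2-b^2|u|^2\big]_+\ }\tag{7}$$

where $[y]_+=\max(y,0)$. Consequently,

$$\dot S_i\ \ge\ a^2+b^2-2\sqrt{a^2b^2-\mathcal A_0^2},\tag{8}$$

$$\dot S_i\ \ge\ |v|^2+\frac{\dot S^2}{b^2}+\left[\frac{w(u)^2}{b^2}-|u|^2\right]_+.\tag{9}$$

Equation (8) is strictly stronger than Eq. (3) whenever $\mathcal A_0>0$, and in particular whenever there is transport. The first term of Eq. (9) is the Jensen bound. The last term is the additional cost of producing the drift with a potential. It is positive whenever $u\ne0$ and $b<k$, and it diverges as the density becomes uniform at fixed $u$.

The mechanism is simple. Since $F_{\rm net}-f$ is the gradient of a periodic function, that function can serve as the phase of a periodic wave function with modulus $\sqrt\rho$. The momenta of such a wave function lie on the reciprocal lattice. A small mean momentum then costs kinetic energy at first order, rather than at second order.

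The bound is optimal in the following sense (Appendix B).

1. On any lattice, let $0<b^2<2k^2/(d+1)$. For all $v$, $f$ and $a$ with $ab\ge\mathcal A_0$, there are a smooth density and potential with these values for which Eqs. (7)–(9) are equalities.
2. On a ring, statement 1 covers all $b<k$. For $b\ge k$ and $ab>\mathcal A_0$, equality is approached arbitrarily closely.

On a ring, therefore, no stronger bound can be written in terms of $a$, $b$, $v$, $f$ and $L$.

The bound also extends to finite times (Appendix C). For constant $f$, Eqs. (7)–(9) remain true when every bracket is also averaged over a time interval. For $f=0$, a protocol of duration $\tau$ and mean displacement $X$ produces a total entropy

$$\Sigma\ \ge\ \tau(\bar a-\bar b)^2+\frac{k^2|X|^2}{\int_0^\tau ab\,dt},\tag{10}$$

where bars denote time averages. The first term alone is the integrated bound of Ref. [1].

## III. The example of a driven ring, and application to ratchets

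We call a protocol *sustained* if the system entropy has no net change over the averaging interval. Steady states, periodic cycles and rigid traveling waves are all sustained. In this section $f$ is constant, and $a^2$, $b^2$, $v$ and $\dot S_i$ denote time averages. We write

$$\mathcal G=\dot S_i-v^2$$

for the dissipation in excess of Stokes drag. For steady drift this is the geometric waste that Refs. [1,2] seek to minimize.

### A. Least dissipation and the exact operating region

Over all sustained protocols with given $v$, $f$ and $b$,

$$\inf\mathcal G=u^2\left[\frac{k^2}{b^2}-1\right]_+.\tag{11}$$

The problem thus has a threshold at $b=k$. The waste can be made arbitrarily small above it, but not below it.

Below threshold, put $z=b^2/k^2<1$. The minimum is attained by a sinusoidal density wave,

$$\rho=\frac{1+\sqrt{z(2-z)}\,\cos k(x-v_{\rm w}t)}{L},\qquad v_{\rm w}=f+\frac uz,\tag{12}$$

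which is driven by the force

$$F_{\rm ext}=v_{\rm w}-\frac{u(1-z)}{zL\rho}+\partial_x\ln\rho.$$

An experiment usually limits the applied force rather than $b$. Let $a_U^2$ be the time average of $\langle(\partial_xU)^2\rangle$. For $u\neq0$, a sustained protocol with given $(a_U,v,\dot S_i)$ exists **if and only if**

$$\mathcal G>0\qquad\text{and}\qquad(\mathcal G+u^2)\,(a_U^2-\mathcal G-u^2)\ \ge\ k^2u^2.\tag{13}$$

Every such point is realized by a traveling wave (Appendix C). At any attainable drift, the least dissipation is therefore

$$\inf\dot S_i=v^2+\left[\frac{a_U^2-\sqrt{a_U^4-4k^2u^2}}{2}-u^2\right]_+.\tag{14}$$

### B. Speed limit, stall load and efficiency

Equation (13) has no solution if the drift is too large. We restore units and introduce the force scale $F_0=2\pi k_BT/L$. The speed limit is

$$|\gamma v-f|\ \le\ \begin{cases}a_U^2/(2F_0), & a_U^2\le2F_0^2,\\[2pt] \sqrt{a_U^2-F_0^2}, & a_U^2\ge2F_0^2.\end{cases}\tag{15}$$

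It is attained for $a_U^2<2F_0^2$ and approached otherwise. It also holds in the long-time limit for aperiodic and randomly flashing potentials, provided the protocol does not depend on the particle's trajectory. Setting $v=0$ gives the largest load that any such ratchet can hold.

For $a_U^2<2F_0^2$ and $f=0$, the fastest ratchet has $r=-1/\sqrt2$. Its two forces meet at $135^\circ$, well away from anti-alignment.

As an illustration, take $L=1\,\mu$m and $k_BT=4.1$ pN nm, so that $F_0\approx26$ fN. Let $\gamma=0.025$ pN s/$\mu$m and $f=0$. A root-mean-square force of 10 fN then cannot sustain a drift above $0.078\,\mu$m/s, whatever the protocol. A uniform force of the same size gives $0.4\,\mu$m/s.

Returning to reduced units, consider a ratchet that works against a load, $f<0<v$. For $z<1$, its efficiency obeys

$$\frac{|f|v}{|f|v+\dot S_i}\ \le\ \frac{1-\sqrt{1-z}}{1+\sqrt{1-z}}.\tag{16}$$

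The wave (12) with $v=|f|\sqrt{1-z}$ attains this value. Equation (16) has the form of the Kedem–Caplan limit of linear response [7], with the squared degree of coupling replaced by $z$. Here it holds at any driving speed.

## IV. Lattices and circulation in $d>1$ dimensions

### A. Periodic landscapes

For sustained operation with $f=0$, Eq. (7) gives $\dot S_i\ge w(v)^2/b^2$ and $a^2\ge2w(v)$. The second inequality confines the drift to a polytope:

$$v\ \in\ \text{convex hull of }\left\{\frac{a^2\,G}{2|G|^2}:\ G\ne0\right\}.\tag{17}$$

For $a^2<4k^2/(d+1)$, every point of this polytope is attained. The optimal potential is a superposition-generated wave that travels rigidly toward a point of the Brillouin zone boundary (Appendix B). For a generic drift this point is a corner of the zone, so the wave does not travel parallel to the drift.

On a square lattice, $w(v)=k(|v_1|+|v_2|)$. At equal speed and equal $b^2<2k^2/3$, the least dissipation along a diagonal is twice that along an axis.

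The coordinates may also describe several particles on one ring, with arbitrary conservative interactions. In that case $w(v)=k\sum_j|v_j|$.

### B. Free space and planar domains

We now drop the lattice and take $F_{\rm ext}=-\nabla U$, with smooth $U$ and $\rho$.

First consider $\mathbb R^d$ with $d\ge2$ and a rapidly decaying density, the setting of Ref. [1]. Let $\theta$ be the polar angle about any axis (about any point if $d=2$). Let $\omega=\langle F_{\rm net}\cdot\nabla\theta\rangle$ be the mean angular velocity. Then

$$\mathcal A\ \ge\ \max\big(b|v|,\ |\omega|\big),\tag{18}$$

and Eq. (8) holds with the right-hand side of Eq. (18) in place of $\mathcal A_0$. The angular term can be nonzero even when $v=0$, as in a rotating elliptical trap.

Next consider a bounded, connected planar domain with smooth reflecting walls and any finite number of obstacles. One period of a periodic channel is also allowed. Let the density return to its initial form after a time $\tau$. The integrated current $\bar J=\int_0^\tau J\,dt$ then has a stream function $\Psi$. Let $n(s)$ count the closed streamlines on the level $\Psi=s$, and define

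$$\mathcal N=\int n(s)\,ds\ \ge\ \max\Psi-\min\Psi.$$

This is the number of revolutions per cycle, summed over all eddies. It is at least the absolute mean number of turns around any point or obstacle. In a channel it is at least the mean number of periods advanced.

Appendix D proves that

$$\int_0^\tau\mathcal A\,dt\ \ge\ 2\pi\mathcal N.\tag{19}$$

With units restored, this implies

$$\Sigma\int_0^\tau\langle|F_{\rm info}|^2\rangle\,dt\ \ge\ 4\pi^2\gamma k_B^2T\,\mathcal N^2,\qquad \int_0^\tau\langle|F_{\rm ext}|^2\rangle\,dt\ \ge\ 4\pi\gamma k_BT\,\mathcal N.\tag{20}$$

Neither the size nor the shape of the domain appears. The constants cannot be improved, because the wave (12) attains them in a straight channel. Slow pumping can make $\Sigma$ arbitrarily small [8], but it cannot remove the force requirement in Eq. (20).

## V. Relation to existing thermodynamic bounds

The first two terms of Eq. (9) follow from the Cauchy–Schwarz inequality, as in the entropic current bounds and their multidimensional form [3,4,9]. They correspond to the weaker estimate $\mathcal A\ge b|v|$. The third term cannot follow from an argument that treats all force fields alike, since a uniform force drags a uniform density with no waste.

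Table I shows the size of the gain for the wave (12) with $f=0$. The parameter $\zeta=\dot S_i/b^2$ is set by the wave speed, independently of $z$. All earlier entries tend to zero as $z,\zeta\to0$, while the present bound remains exact.

**Table I.** Fraction of the true entropy production captured by each bound.

| Bound | Expression | Fraction |
|---|---|---|
| Force mismatch [1] | $(a-b)^2$ | at most $\zeta/4$ |
| Jensen [2–4], with or without the $\dot S$ term | $v^2+\dot S^2/b^2$ | $z$ |
| The two combined | $v^2+(\sqrt{a^2-v^2}-b)^2$ | at most $z+\zeta/4$ |
| This work | Eq. (8) or (9) | $1$ |

Optimal transport [10,11] gives the least dissipation between prescribed densities when forces are unrestricted. The endpoint bound vanishes for a cycle, and the path version requires the whole evolution of the density. Our bounds use a few scalars and account for limited forces. They also quantify the observation of Ref. [5]: pumping can approach the cost of uniform dragging only if $b$ approaches or exceeds $k$. Traveling waves are a standard ratchet model [12]. The point here is that on a ring no other protocol does better.

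The mathematical tools have a long history. The wave function is Madelung's [13], and the Fourier estimate on a circle underlies Hurwitz's proof of the isoperimetric inequality [14]. For $d=1$, our inequality (A3) is equivalent to the Exner–Harrell–Loss inequality [15], which reads $1-L^2/\int\rho^{-1}dx\le b^2/k^2$ in our notation. Its link to magnetic operators is developed in Ref. [16]. The proof of Eq. (18) follows the method used for magnetic Hardy inequalities [17]. The level-line argument for Eq. (19) is modeled on Topping's proof of the sharp Wente inequality [18]. Isoperimetric arguments have also been applied to other thermodynamic questions, including cross-correlations [19] and gyrator cycles [20]. To our knowledge, the bounds (7)–(9), their attainment on general lattices, the operating region (13) and the circulation law (19) are new.

## VI. Summary and Outlook

Transport by a potential requires the external and information-theoretic forces to span a minimum area. This turns the force-geometric bound of Ref. [1], which is tight only at stall, into a bound that is tight at finite current. On a ring it settles the minimization of dissipation at fixed current, for either a given Fisher information or a given mean-square force.

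Some cases remain open. For $d\ge2$ and $b^2\ge2k^2/(d+1)$, Eq. (7) holds, but we have not determined the optimal bound. In planar domains we have shown that the universal constant is optimal, but not that every shape attains it. Feedback, inertia and force fields with nonzero curl lie outside our assumptions. It would be interesting to find how far each of them can raise the speed limit (15).

## Appendix A: Deriving the bound on the force area

We write $\|F\|^2=\langle|F|^2\rangle$. Periodicity gives $\langle F_{\rm info}\rangle=-\int\nabla\rho\,dx=0$.

*An inequality for gradients.* Let $\chi$ be real, periodic and continuously differentiable. For $\lambda>0$, put $\psi=\sqrt\rho\,e^{i\lambda\chi}$. Then

$$|\nabla\psi|^2=\rho\left(\tfrac14|F_{\rm info}|^2+\lambda^2|\nabla\chi|^2\right),\qquad {\rm Im}(\psi^*\nabla\psi)=\lambda\rho\nabla\chi.\tag{A1}$$

The function $\psi$ is periodic for every $\lambda$. Expand it in normalized plane waves $e^{iG\cdot x}$, and let $p_G$ be the squared moduli of the coefficients. Parseval's identity gives

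$$\sum_Gp_G|G|^2=\tfrac14b^2+\lambda^2\|\nabla\chi\|^2,\qquad\sum_Gp_G\,G=\lambda\langle\nabla\chi\rangle.$$

For $q\in\mathcal B$, every $G$ satisfies $|G|^2\ge2q\cdot G$. Hence

$$\tfrac14b^2+\lambda^2\|\nabla\chi\|^2\ \ge\ 2\lambda\,q\cdot\langle\nabla\chi\rangle.\tag{A2}$$

Divide by $\lambda$, take the infimum of the left side over $\lambda$, and maximize the right side over $q$. This gives

$$b\,\|\nabla\chi\|\ \ge\ w(\langle\nabla\chi\rangle).\tag{A3}$$

*Application to the net force.* We have $F_{\rm net}=f+\nabla\phi$, where $\phi=-U-\ln\rho$ is periodic. Choose $\chi=\phi+(\dot S/b^2)\ln\rho$, so that

$$F_{\rm net}=f+\nabla\chi+\frac{\dot S}{b^2}F_{\rm info}.\tag{A4}$$

By Eq. (2), $\langle\nabla\chi\rangle=u$, and $f+\nabla\chi$ is orthogonal to $F_{\rm info}$. Equation (5) then becomes

$$\mathcal A^2=b^2\|f+\nabla\chi\|^2=b^2|v|^2+b^2\left(\|\nabla\chi\|^2-|u|^2\right).\tag{A5}$$

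The last term is a variance times $b^2$, so it is nonnegative. By Eq. (A3) it is also at least $w(u)^2-b^2|u|^2$. This proves Eq. (7).

Equation (9) follows from Eq. (5). Equation (8) follows from Eq. (3) and $abr\ge-\sqrt{a^2b^2-\mathcal A^2}$.

## Appendix B: Protocols that attain the bound

*Reduction.* Suppose that $\rho$ has the required value of $b$, and that a periodic $\chi$ satisfies

$$\langle\nabla\chi\rangle=u,\qquad\langle\nabla\chi\cdot F_{\rm info}\rangle=0.\tag{B1}$$

For $m\le0$, the force $F_{\rm ext}=f+\nabla\chi+mF_{\rm info}$ has the form (1). It gives the drift $v$ and the area (A5), with

$$a^2b^2=\mathcal A^2+m^2b^4,\qquad abr=mb^2=-\sqrt{a^2b^2-\mathcal A^2}.$$

Varying $m$ produces every $a\ge\mathcal A/b$. It therefore suffices to achieve $\mathcal A=\mathcal A_0$. If $u=0$, take $\chi=0$ and any density with the required $b$. Below we assume $u\neq0$.

*Any lattice.* Let $q$ maximize $q\cdot u$ on the polytope $\mathcal B$. By linear programming duality, $u$ is a nonnegative combination of the normals of the constraints that are active at $q$. By Carathéodory's theorem, at most $d$ of them are needed. Thus

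$$u=\sum_j\beta_jG_j,\qquad\beta_j>0,\qquad2q\cdot G_j=|G_j|^2.$$

It follows that $\sum_j\beta_j|G_j|^2=w$, where $w=w(u)$.

For a target value $b$, set $\epsilon=b^2/(2w)$, $c_j=\sqrt{\epsilon\beta_j}$ and $c_0=(1-\sum_jc_j^2)^{1/2}$. With $\mathcal V$ the cell volume, define

$$\psi=\mathcal V^{-1/2}\Big(c_0+\sum_jc_je^{iG_j\cdot x}\Big).\tag{B2}$$

The hypothesis on $b$ gives

$$\sum_jc_j^2\le\frac{\epsilon w}{k^2}=\frac{b^2}{2k^2}<\frac1{d+1}.$$

Hence $(\sum_jc_j)^2<d/(d+1)<c_0^2$, and $\psi$ has positive real part everywhere. We can therefore write $\psi=\sqrt\rho\,e^{i\epsilon\chi}$, with $\rho>0$ and $\chi$ smooth and periodic.

Let $b_\rho=\|F_{\rm info}\|$ for this density. Parseval's identity gives $\langle\nabla\chi\rangle=u$. Together with Eq. (A3), it also gives

$$\epsilon w=\tfrac14b_\rho^2+\epsilon^2\|\nabla\chi\|^2\ \ge\ \epsilon\,b_\rho\|\nabla\chi\|\ \ge\ \epsilon w.$$

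Both inequalities must be equalities. Thus $b_\rho^2=2\epsilon w=b^2$ and $\|\nabla\chi\|=w/b$, and Eq. (A5) gives $\mathcal A=\mathcal A_0$.

It remains to check the orthogonality in Eq. (B1). Adding a multiple of $\ln\rho$ to $\chi$ does not change $\langle\nabla\chi\rangle$. By Eq. (A3), it cannot lower $\|\nabla\chi\|$ below its present value $w/b$. Hence $\nabla\chi$ is orthogonal to $F_{\rm info}$.

*The optimum is a traveling wave.* Each term of Eq. (B2) satisfies $\nabla^2\psi=2iq\cdot\nabla\psi$. Therefore

$$\epsilon\,\nabla\cdot(\rho\nabla\chi)={\rm Im}(\psi^*\nabla^2\psi)=q\cdot\nabla\rho.$$

Take $m=-1$, so that $U=-\ln\rho-\chi$ and $J=\rho(f+\nabla\chi)$. If $U$ is translated at the velocity $v_{\rm w}=f+q/\epsilon$, then $\rho(x-v_{\rm w}t)$ solves the Fokker–Planck equation. Equality in Eqs. (7)–(9) then holds at all times.

*The ring.* Fix $0<\eta<1$ and $0<\ell\le L/2$. Let $\vartheta(x)$ rise linearly from $0$ to $\pi$ on $[0,\ell]$, and from $\pi$ to $2\pi$ on $[\ell,L]$. With $\alpha=\sqrt{\eta(2-\eta)}$, define

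$$L\rho=1+\alpha\cos\vartheta,\qquad\partial_x\chi=\frac u\eta\left(1-\frac{1-\eta}{L\rho}\right).\tag{B3}$$

The density is continuously differentiable, with a Lipschitz derivative. We use the elementary integrals

$$\frac1\pi\int_0^\pi\frac{d\vartheta}{1+\alpha\cos\vartheta}=\frac1{1-\eta},\qquad\frac1\pi\int_0^\pi\frac{\alpha^2\sin^2\vartheta\,d\vartheta}{1+\alpha\cos\vartheta}=\eta.$$

They show that $\chi$ is periodic and that

$$\langle\partial_x\chi\rangle=u,\qquad\|\partial_x\chi\|^2=\frac{u^2}\eta,\qquad b^2=\frac{\pi^2\eta}{\ell(L-\ell)}.\tag{B4}$$

The orthogonality in Eq. (B1) holds because $\partial_x\chi$ is a function of $\rho$. For $m=-1$, the current is $(f+u/\eta)\rho$ minus a constant. The profile therefore travels rigidly at the velocity $f+u/\eta$.

As $\ell$ varies, $b^2$ takes every value in $[k^2\eta,\infty)$. For $b<k$, the choice $\eta=z$, $\ell=L/2$ gives Eq. (12). For $b\ge k$, every $\eta<1$ is allowed, and $\eta\to1$ gives $\mathcal A^2\to b^2v^2=\mathcal A_0^2$. This proves optimality statement 2. Together with the time average of Eq. (9), it also proves Eq. (11).

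## Appendix C: Integrated bounds and the operating region

*Time averages.* For fixed $\lambda$ and $q$, Eq. (A2) is linear in the averages, so it can be integrated over time. The rest of Appendix A then applies unchanged to space-time averages, with $\dot S$ replaced by $\Delta S/\tau$.

For Eq. (10), note that $f=0$ implies $\mathcal A_0\ge k|v|$. Since $\sqrt{a^2b^2-\mathcal A_0^2}\le ab-\mathcal A_0^2/(2ab)$, Eq. (8) gives

$$\dot S_i\ge(a-b)^2+\frac{k^2|v|^2}{ab}.$$

Integrate over time. Jensen's inequality for the first term and the Cauchy–Schwarz inequality for the second yield Eq. (10).

*The operating region.* Let $y$ be the time average of $\|\nabla\phi\|^2$. From $F_{\rm net}=f+\nabla\phi$ and $-\nabla U=\nabla\phi-F_{\rm info}$, we find

$$y=\mathcal G+|u|^2,\qquad a_U^2=y+b^2-\frac{2\Delta S}\tau.\tag{C1}$$

At steady state, the second identity is the variance relation of Ref. [2]. The time-averaged form of Eq. (A3), with $\chi=\phi$, gives

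$$y\,b^2\ \ge\ w(u)^2.\tag{C2}$$

Also $y\ge|u|^2$. This inequality is strict for $u\ne0$, because the gradient of a periodic function cannot be a nonzero constant. On a ring with $\Delta S=0$, these statements are exactly Eq. (13).

Conversely, suppose that Eq. (13) holds. Put $\eta=u^2/y<1$ and $b^2=a_U^2-y$. Then $b^2\ge k^2\eta$, so the wave (B3) realizes the given point for a suitable $\ell$. Solving the quadratic inequality for $y$ gives Eq. (14).

*The speed limit.* Equations (C1) and (C2) give

$$a_U^2+\frac{2\Delta S}\tau\ \ge\ \min_{y\ge u^2}\left(y+\frac{k^2u^2}y\right)=\begin{cases}2k|u|,&|u|\le k,\\ u^2+k^2,&|u|\ge k.\end{cases}\tag{C3}$$

For $\Delta S=0$ this is Eq. (15), and its sharpness follows from Eq. (13). For $0<|u|<k$ the optimum has $y=b^2=a_U^2/2$. With $f=0$ this gives $r=-b/a=-1/\sqrt2$.

For an arbitrary protocol, $\Delta S\le\ln L-S(0)$, so the entropy term is harmless as $\tau\to\infty$. For a random protocol that is independent of the initial position and of the thermal noise, apply Eq. (C3) to each realization. Its right side is convex in $u$, so the inequality survives averaging over realizations.

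*Efficiency.* Put $\kappa=1/z-1$. For $f<0<v$, Eq. (11) gives

$$\dot S_i\ \ge\ v^2+\kappa(v+|f|)^2\ \ge\ 2|f|v\left(\kappa+\sqrt{\kappa(1+\kappa)}\right).$$

The last step is an equality at $v=|f|\sqrt{1-z}$. The inverse efficiency is therefore at least $(\sqrt{1+\kappa}+\sqrt\kappa)^2=(1+\sqrt{1-z})^2/z$, which is Eq. (16).

*The velocity polytope.* For $f=0$ and $\Delta S=0$, Eqs. (C1) and (C2) give $a^2=y+b^2\ge2w(v)$. The set $\{v:w(v)\le2\}$ is the polar body of $\mathcal B$, which is the convex hull of the points $2G/|G|^2$. Rescaling by $a^2/4$ gives Eq. (17).

Conversely, let $v\neq0$ lie in this polytope, with $a^2<4k^2/(d+1)$. The equation $b^2+w(v)^2/b^2=a^2$ has a root $b^2\le a^2/2<2k^2/(d+1)$. The wave (B2) with this $b$ realizes the point. A static potential realizes $v=0$.

## Appendix D: Circulation bounds

Here $f=0$, and we take $\chi$ as in Eq. (A4), with $\chi=\phi$ if $b=0$. The identity $\dot S=\langle F_{\rm net}\cdot F_{\rm info}\rangle$ still holds, because the current has no flux through the boundary. Hence $\mathcal A=b\|\nabla\chi\|$. Define

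$$e=\frac{|\nabla\psi|^2}\lambda=\rho\left(\frac{|F_{\rm info}|^2}{4\lambda}+\lambda|\nabla\chi|^2\right),\qquad\inf_{\lambda>0}\int e\,dx=\mathcal A.$$

*An inequality on loops.* For a $2\pi$-periodic function $\psi(\theta)$, the inequality $|j|\le j^2$ for integer Fourier indices gives

$$\left|\int_0^{2\pi}{\rm Im}(\psi^*\partial_\theta\psi)\,d\theta\right|\le\int_0^{2\pi}|\partial_\theta\psi|^2d\theta.$$

Let $\Gamma$ be a closed curve with arc length $l$, and let $g>0$ be a continuous weight on it. Parametrize the curve by $d\theta=2\pi g\,dl/\oint g\,dl$. The fields $J$ and $\rho\nabla\chi$ differ by a multiple of $\nabla\rho$, so they have the same circulation. Equation (A1) then gives

$$2\pi\left|\oint_\Gamma J\cdot dl\right|\ \le\ \oint_\Gamma g\,dl\ \oint_\Gamma\frac eg\,dl.\tag{D1}$$

*Free space.* Apply Eq. (D1) with $g=1$ to a circle of radius $R$ about the axis. Since $|\nabla\theta|=1/R$, it becomes

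$$\left|\oint J\cdot\nabla\theta\,dl\right|\le\oint e\,dl.$$

Integrating over all such circles gives $|\omega|\le\int e\,dx$, and hence $|\omega|\le\mathcal A$. Moreover $\langle\nabla\chi\rangle=v$, so $\mathcal A\ge b|v|$. This proves Eq. (18).

*Planar domains.* The field $\bar J$ is divergence-free and tangent to the walls. Every simple closed curve separates a planar domain or a periodic channel, so the flux of $\bar J$ through it vanishes. Thus $\bar J$ has a single-valued stream function $\Psi$, which is constant on each wall and satisfies $|\nabla\Psi|=|\bar J|$.

By Sard's theorem, almost every level set of $\Psi$ is a finite union of smooth closed interior curves on which $\bar J\ne0$. Let $\Gamma$ be one of these curves, oriented along $\bar J$, and choose $g=|\bar J|$. Then

$$\oint_\Gamma g\,dl=\int_0^\tau dt\oint_\Gamma J\cdot dl>0.$$

Integrate Eq. (D1) over time, allowing $\lambda$ to depend on $t$, and cancel this common factor. Each closed streamline then satisfies

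$$2\pi\ \le\ \oint_\Gamma\frac{dl}{|\nabla\Psi|}\int_0^\tau e\,dt.\tag{D2}$$

Sum over the $n(s)$ curves on the level $s$, and integrate over $s$. The coarea formula gives

$$2\pi\mathcal N\le\int_0^\tau dt\int e\,dx.$$

For $\delta>0$, choose $\lambda=(b+\delta)/[2(\|\nabla\chi\|+\delta)]$. Then $\int e\,dx\le(b+\delta)(\|\nabla\chi\|+\delta)$, and letting $\delta\to0$ proves Eq. (19).

Finally, Eq. (5) gives $\mathcal A\le b\sqrt{\dot S_i}$. Over a cycle, $\int a^2dt=\Sigma+\int b^2dt$. Therefore

$$2\pi\mathcal N\ \le\ \left(\Sigma\int_0^\tau b^2dt\right)^{1/2}\ \le\ \frac12\int_0^\tau a^2dt,$$

which is Eq. (20).

In a straight channel, the wave (12) with $f=0$ has $\mathcal N=|v|\tau/L$, $\mathcal A=k|v|$ and $\dot S=0$. It attains Eq. (19) and the first inequality of Eq. (20). For $|v|=b^2/k$, it attains the second as well.
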